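\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\begin{document}
\title[Shock fronts and large time behaviour in transparent media]{Shock fronts and large time behaviour for the nonlinear transparent media and relativistic porous medium equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

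\begin{abstract}
We consider entropy solutions of
$$
u_t=\dv\left(u^m\frac{Du}{\sqrt{\sigma^2u^2+|Du|^2}}\right)\quad\text{in }\R^N\times(0,\infty),
$$
with $m>1$, $\sigma\ge0$ and an arbitrary nonnegative datum in $L^1\cap L^\infty$. We prove an inequality of Aronson--B\'enilan type, and use it to describe the fronts and the asymptotic behaviour in every dimension. Outside the initial support the free boundary is a locally Lipschitz graph, and the solution jumps at each of its points. Waiting times are characterized by a condition on the initial mass. If $\sigma=0$, every compactly supported solution becomes exactly constant on its support, except in a layer of vanishing width, and its front keeps a limit shape which need not be a sphere. If $\sigma>0$, every solution converges to the Barenblatt profile.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the Cauchy problem
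\begin{equation}\label{prob}
\begin{cases}
\displaystyle u_t=\dv\left(u^m\frac{Du}{\sqrt{\sigma^2u^2+|Du|^2}}\right) & \text{in } Q:=\R^N\times(0,\infty),\\
u(0)=u_0 & \text{in }\R^N,
\end{cases}
\end{equation}
where $N\ge2$, $m>1$, $\sigma\ge0$, and $0\le u_0\in L^1(\R^N)\cap L^\infty(\R^N)$ has mass $M>0$.

\medskip
For $\sigma>0$ this is the relativistic porous medium equation with viscosity $1/\sigma$, proposed by Rosenau \cite{ros} as a model of heat conduction with sharp fronts. For $\sigma=0$ it is the nonlinear heat equation in transparent media,
\begin{equation}\label{tm}
u_t=\dv\left(u^m\frac{Du}{|Du|}\right).
\end{equation}
Well-posedness in the class of entropy solutions is due to Andreu, Caselles and Maz\'on \cite{ACM} for $\sigma>0$, and to Giacomelli, Moll and Petitta \cite{GMP3} for $\sigma=0$. We refer to \cite{ACMM} for \eqref{tm} with $m=1$, and to \cite{survey} for a survey.

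The elliptic problems attached to \eqref{tm} have been studied in \cite{GMP2} and, more recently, by Balducci, Oliva, Petitta and Stapenhorst \cite{BOPS}. In the latter work the coefficient $u^m$ is shown to have a regularizing effect: no smallness of the datum is needed, and nonnegative data give solutions without jump part.

\medskip
In the evolution problem the same coefficient is expected to create jumps, since higher levels travel faster than lower ones. This is supported by formal and numerical studies \cite{CKR,CCM}, by one-dimensional results \cite{CCCSS} and by explicit examples \cite{GMP3}. In several dimensions it is known that jumps, when present, obey a Rankine--Hugoniot condition \cite{Cas1}, that supports have finite speed, and that waiting times can be bounded under pointwise growth assumptions on $u_0$ \cite{G,GMP1,GMP3}. To our knowledge, the following questions have remained open for general data. Is a moving front always a discontinuity? Is it a regular hypersurface? Exactly which data have a waiting time? What does the solution look like for large times?

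For the porous medium equation the corresponding theory rests on the inequality of Aronson and B\'enilan \cite{AB}; see \cite{V}. For \eqref{prob}, the homogeneity argument of \cite{BC} gives $u_t\ge -u/((m-1)t)$, which contains no information on the gradient.

\medskip
Our aim is to answer the four questions above. We shall prove that
\begin{equation}\label{ABintro}
u_t+\frac{N}{N(m-1)+1}\,\frac ut\ \ge\ u^{m-1}\left(\sqrt{\sigma^2u^2+|Du|^2}-\sigma u\right).
\end{equation}
A first consequence is that, outside the initial support, $u$ takes no small positive values. When $\sigma=0$, for instance,
$$
\text{either}\quad u(x,t)=0\quad\text{or}\quad u(x,t)^{m-1}\ge\frac{\dist(x,\supp u_0)}{(N(m-1)+1)\,t},
$$
and the constant is optimal. Hence every point reached by the front is reached by a shock. We also show that the arrival time of the front is locally Lipschitz there, and we give a necessary and sufficient condition for a waiting time.

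The large time behaviour depends on $\sigma$. If $\sigma>0$, the solution approaches the Barenblatt solution of the porous medium equation; the related limit of infinite light speed, with a fixed datum, was studied in \cite{Cas2}. If $\sigma=0$, the solution has a flat top at every positive time. For compactly supported data this top eventually fills the support, up to a layer whose width tends to zero in the original variables. Radial solutions even coincide with a self-similar one after a finite time.

\medskip
Let us comment on the method. Estimate \eqref{ABintro} comes from the maximum principle, in the tradition of \cite{AB,LY}. For $\sigma=0$ it is formally the limit as $p\to1$ of the Esteban--V\'azquez estimate for doubly nonlinear diffusion \cite{EV}. For $\sigma>0$ the flux is not homogeneous in the gradient and there is no such guide. Moreover, since shocks may form, the computation has to be made on a regularized equation, and the usual viscosity term destroys the signs that it requires. We construct instead a regularization for which the inequality holds exactly. We also use some classical tools: doubling of variables as in \cite{Kr,ACM}, reflection as in \cite{CVW}, and rescaling as in \cite{FK}.

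\medskip
The paper is organized as follows. Section \ref{s2} fixes the notation and Section \ref{s3} contains the statements. In Section \ref{s4} we introduce the approximating problems and prove \eqref{ABintro}. The free boundary is studied in Section \ref{s5} and the large time behaviour in Section \ref{s6}. Section \ref{s7} shows by examples that the results are sharp.

\section{Preliminary tools}\label{s2}

\subsection{Basic notation}
We write $\omega_N=|B_1|$ and
$$
\gamma=m-1,\qquad \beta=\frac1{N\gamma+1},\qquad \alpha=N\beta,
$$
so that $\alpha\gamma=1-\beta$ and $1/\alpha=\gamma+1/N$. Positive constants $c,C$ may change from line to line. We set
$$
g_\sigma(p)=\frac{|p|^2}{\sqrt{\sigma^2+|p|^2}}\ge|p|-\sigma,\qquad
\Lambda(d)=\int_0^de^{-\gamma\sigma k}\,dk .
$$
Thus $g_0(p)=|p|$, and $\Lambda(d)=d$ if $\sigma=0$.

\subsection{Truncations}
We follow \cite{AFP} for $BV$ functions. The symbol $D$ denotes the distributional gradient in $x$, and $\nabla$ and $D^s$ its absolutely continuous and singular parts. Let $\mathcal T$ be the set of nondecreasing, locally Lipschitz functions on $[0,\infty)$ which are constant near $0$. For $T\in\mathcal T$ let
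$$
J_T(l)=\int_0^lT(k)\,dk,\qquad \Phi_T(l)=\int_0^lk^mT'(k)\,dk .
$$
If $DT(u)$ is a Radon measure in $Q$ for every $T\in\mathcal T$, then $\nabla u$ is defined a.e.\ in $\{u>0\}$, and we introduce the nonnegative measure
$$
h_T=u^{m+1}T'(u)\,g_\sigma(\nabla u/u)\,dx\,dt+|D^s\Phi_T(u)| .
$$
For $\sigma=0$ this is just $|D\Phi_T(u)|$.

\subsection{Two classical results}
Besides the standard theory of uniformly parabolic equations \cite{LSU}, we shall use the following theorems.

\begin{theorem}[{\cite[Chapter IV, Theorem 1.1]{DB}}]\label{DB}
Let $1<q<2$, and let $u$ be a bounded local weak solution of $u_t=\dv\mathbf a(x,t,u,\nabla u)$, where $\mathbf a\cdot\nabla u\ge c|\nabla u|^q-C$ and $|\mathbf a|\le C(|\nabla u|^{q-1}+1)$. Then $u$ is locally H\"older continuous, with bounds depending only on $N,q,c,C,\|u\|_\infty$ and the distance from the parabolic boundary.
\end{theorem}

\begin{theorem}[\cite{P}]\label{Pierre}
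A nonnegative distributional solution of $u_t=\Delta u^m$ in $Q$, which belongs to $L^\infty(0,\infty;L^1(\R^N))$ and is bounded for $t$ away from $0$, is determined by its initial trace in the narrow sense of measures.
\end{theorem}

\section{Statement of the main results}\label{s3}

\begin{defin}\label{def}
A nonnegative $u\in C([0,\infty);L^1(\R^N))\cap L^\infty(Q)$ with $u(0)=u_0$ is an \emph{entropy solution} of \eqref{prob} if $DT(u)$ is a Radon measure in $Q$ for every $T\in\mathcal T$, and there is a vector field $w$ with $|w|\le1$ such that $z:=u^mw$ satisfies
\begin{gather}
u_t=\dv z\quad\text{in }\mathcal D'(Q),\label{eq}\\
\partial_tJ_T(u)-\dv(T(u)z)+h_T\le0\quad\text{in }\mathcal D'(Q),\ \text{for all }T\in\mathcal T.\label{ent}
\end{gather}
If $\sigma>0$ we also require $w=\nabla u/\sqrt{\sigma^2u^2+|\nabla u|^2}$ a.e.\ in $\{u>0\}$.
\end{defin}

\begin{remark}
We have retained only those conditions of \cite{ACM,GMP3} that we need. In \cite{ACM} the entropy inequality involves two truncations. Taking one of them constant where the other is nonzero, and then forming sums and limits, gives \eqref{ent}. Existence is proved in these papers (see also Remark \ref{exist}), and uniqueness in the above class follows from Lemma \ref{conv}.
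\end{remark}

From now on $u$ is the entropy solution of \eqref{prob}.

\begin{theorem}\label{tAB}
The distributions $u_t$ and $Du^m$ are Radon measures in $Q$, and
\begin{equation}\label{AB}
u_t+\frac\alpha t\,u\ \ge\ u^{\gamma}\left(\sqrt{\sigma^2u^2+|\nabla u|^2}-\sigma u\right)+\frac1m|D^su^m| .
\end{equation}
Moreover, for every $t>0$, $u(t)$ coincides a.e.\ with the essential lower limit of $u$ in $Q$.
\end{theorem}

Pointwise statements will always refer to this lower semicontinuous representative. We define
$$
\tau(x)=\inf\{t>0:u(x,t)>0\},\qquad d(x)=\dist(x,\supp u_0),\qquad
K(x)=\sup_{r>0}\ r^{-N-\frac1\gamma}\int_{B_r(x)}u_0 .
$$

\begin{theorem}\label{tfront}
Let $\sigma\ge0$.
\begin{enumerate}
\item[(i)] The function $\tau$ is finite, $\{u>0\}=\{t>\tau(x)\}$, and
\begin{equation}\label{gap}
u(x,t)^{m-1}\ge\frac{\beta\,\Lambda(d(x))}{t}\qquad\text{whenever }u(x,t)>0 .
\end{equation}
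\item[(ii)] Outside $\supp u_0$, $\tau$ is positive and locally Lipschitz, with $|\nabla\log\tau|\le1/(\beta\Lambda(d))$. By (i), $u$ jumps at every point of this part of the free boundary.
\item[(iii)] For every $x\in\R^N$, $\tau(x)>0$ if and only if $K(x)<\infty$. If $\sigma=0$, then
$$
c\,K(x)^{1-m}\le\tau(x)\le C\,K(x)^{1-m},
$$
with constants depending only on $N$ and $m$.
\end{enumerate}
\end{theorem}

Condition (iii) is the counterpart of the known criterion for the porous medium equation, where $2/\gamma$ replaces $1/\gamma$ (see \cite{V}). To describe large times, let $\mu(t)=\|u(t)\|_\infty$ and
$$
R(t)=\left(\Big(\frac M{\omega_N}\Big)^{\gamma}\frac t\beta\right)^{\beta},\qquad
\bar\mu(t)=\frac{M}{\omega_NR(t)^N},\qquad \cU(x,t)=\bar\mu(t)\chi_{B_{R(t)}}(x).
$$
The function $\cU$ is the self-similar solution of \eqref{tm} of mass $M$. Note that $R'=\bar\mu^\gamma$ and $R=t\bar\mu^\gamma/\beta$.

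\begin{theorem}\label{tflat}
Let $\sigma=0$.
\begin{enumerate}
\item[(i)] For every $t>0$,
\begin{equation}\label{top}
\big|\{u(t)=\mu(t)\}\big|\ge\omega_N\left(\frac{t\mu(t)^{\gamma}}{\beta}\right)^N\qquad\text{and}\qquad\mu(t)\le\bar\mu(t).
\end{equation}
Moreover $\|u(t)-\cU(t)\|_1\to0$ as $t\to\infty$.
\item[(ii)] Let $u_0$ have compact support. There are a Lipschitz function $\varphi$ on $S^{N-1}$ with zero mean, and $\eps(t)\to0$, such that for large $t$, $r\ge0$ and $\vt\in S^{N-1}$,
$$
u(r\vt,t)=\begin{cases}\mu(t)&\text{if }r<R(t)+\varphi(\vt)-\eps(t),\\ 0&\text{if }r>R(t)+\varphi(\vt)+\eps(t),\end{cases}
$$
and
\begin{equation}\label{height}
\Big(1-\frac{\eps(t)}{R(t)}\Big)\bar\mu(t)\le u(x,t)\le\bar\mu(t)\qquad\text{whenever }u(x,t)>0.
\end{equation}
Every smooth $\varphi$ with zero mean arises from some datum.
\item[(iii)] If $u_0$ is radial and has compact support, there is $t_0\ge0$ such that $u(t)=\cU(t+t_0)$ for all large $t$.
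\end{enumerate}
\end{theorem}

\begin{theorem}\label{tbar}
Let $\sigma>0$, and let $\mathcal B$ be the Barenblatt solution of $\mathcal B_t=\frac1{\sigma m}\Delta\mathcal B^m$ with initial trace $M\delta_0$. Then
$$
\|u(t)-\mathcal B(t)\|_1+t^{\frac N{N(m-1)+2}}\|u(t)-\mathcal B(t)\|_\infty\to0\qquad\text{as }t\to\infty .
$$
\end{theorem}

\section{Approximating problems and basic estimates}\label{s4}

We first record two consequences of Definition \ref{def}. Since $|z|\le u^\gamma u$, equation \eqref{eq} shows that the mass is conserved and that, for bounded Lipschitz $\psi$,
\begin{equation}\label{speed}
\psi_t+u^\gamma|\nabla\psi|\le0\quad\Longrightarrow\quad t\mapsto\int_{\R^N}u\psi\ \text{ is nonincreasing}.
\end{equation}
In particular the support spreads with speed at most $\mu(t)^\gamma$. Next, take $T(k)=\log\max\{k,\delta\}$ in \eqref{ent} and let $\delta\to0$. The functions $J_T(u)$ and $T(u)z$ stay bounded, so $Du^m$ is a Radon measure and
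\begin{equation}\label{log}
h:=u^mg_\sigma(\nabla u/u)+\frac1m|D^su^m|\le-\partial_t(u\log u-u)+\dv(z\log u).
\end{equation}

\subsection{The regularized equation}
Let $n\ge\max\{\sigma,1\}$, and put $\sigma_n=\sigma$ if $\sigma>0$, $\sigma_n=1/n$ if $\sigma=0$. Write $W=\sqrt{\sigma_n^2+r^2}$. Fix a smooth positive $\zeta$ on $[0,\infty)$ with $\zeta=1$ on $[0,1]$, $-\frac12\le r\zeta'/\zeta\le0$, and $\zeta=cr^{-1/2}$ for large $r$. Define
$$
\kappa(r)=\frac{2r^2}{W^2}\,\zeta\Big(\frac rn\Big)\in[0,2],\qquad\theta(r)=\exp\Big(-\int_0^r\kappa(k)\frac{dk}k\Big).
$$
Then $\theta=\sigma_n^2/W^2$ on $[0,n]$, and $\theta\ge\sigma_n^2/W^2$ everywhere. Let $F$ be the solution of
$$
rF''=\theta F'\ \text{ on }(0,\infty),\qquad F=W-\sigma_n\ \text{ on }[0,n],
$$
and set $G=rF'$, $L=G-F$ and $\eps_n=\theta(n)$. We have $\eps_n\le\frac12$ and $\eps_n=O(n^{-2})$. The function $\theta$ decreases to a positive limit $q-1$, with $\theta=q-1+O(r^{-1/2})$. Hence $1<q<2$, and $F'$ is comparable with $r^{q-1}$ for $r\ge1$, with constants depending on $n$.

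\begin{lemma}
For all $r\ge0$,
\begin{gather}
0\le L-\theta F\le\tfrac12\kappa F,\label{key}\\
\frac rW\le F'\le\frac rW+\eps_nF,\qquad L\le\sigma_n+\eps_nF.\label{err}
\end{gather}
\end{lemma}

\begin{proof}
We have $L'=\theta F'$ and $r\theta'=-\kappa\theta$, so that $r(L-\theta F)'=\kappa\theta F\ge0$. This gives the first inequality in \eqref{key}, that is, $G\ge(1+\theta)F$. Now $r\kappa'/\kappa\ge\theta-1$, because the left side is nonnegative on $(0,n]$ and at least $-\frac12$ on $[n,\infty)$. Therefore
$$
r(\kappa F)'=\kappa F\Big(\frac{r\kappa'}\kappa+\frac GF\Big)\ge2\kappa\theta F=2r(L-\theta F)',
$$
and \eqref{key} follows. The bound $F'\ge r/W$ comes from $\theta\ge\sigma_n^2/W^2$. The other bounds in \eqref{err} are clear on $[0,n]$, where $L=\sigma_n-\sigma_n^2/W$. They extend to $r>n$ since there $F''\le\eps_nF'$ and $L'\le\eps_nF'$.
\end{proof}

Let $b(p)=F'(|p|)p/|p|$, and let $\eta_n$ be a standard mollifier supported in $B_{1/n}$. We consider
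\begin{equation}\label{approx}
\partial_tu_n=\dv\big(u_n^m\,b(\nabla\log u_n)\big)\ \text{ in }Q,\qquad u_n(0)=\eta_n*u_0+\frac1n .
\end{equation}
We write $v=\log u_n$, $p=\nabla v$, $r=|p|$, $\nu=p/r$, $P=u_n^\gamma$, $H=\dv b(\nabla v)$, and
$$
a=D_pb=\frac{F'}r\big(I+(\theta-1)\nu\otimes\nu\big).
$$
The functions $F,G,L,\theta,\kappa$ are evaluated at $r$. With this notation \eqref{approx} reads
\begin{equation}\label{veq}
v_t=P(H+mG).
\end{equation}

\begin{lemma}
Problem \eqref{approx} has a smooth solution, with $\frac1n\le u_n\le\|u_0\|_\infty+\frac1n$ and all derivatives bounded on bounded time intervals.
\end{lemma}

\begin{proof}
Here constants may depend on $n$. By \cite{LSU} such a solution exists for a short time, satisfies the stated bounds by the maximum principle, and can be continued as long as $\nabla v$ is bounded. Theorem \ref{DB} gives a uniform modulus of continuity for $v$ away from $t=0$. We deduce the gradient bound by Bernstein's method.

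Write \eqref{veq} as $\mathcal Pv=\mathsf f$, where $\mathcal P=\partial_t-\mathsf a_{ij}\partial_{ij}$, $\mathsf a=Pa$ and $\mathsf f=mPG$. For $r\ge1$,
$$
\mathsf a\ge cr^{q-2}I,\qquad|\mathsf a|+|\mathsf a_v|+r|\mathsf a_p|\le Cr^{q-2},\qquad|\mathsf f|+|\mathsf f_v|+r|\mathsf f_p|\le Cr^q .
$$
Differentiating the equation and using Young's inequality, we get $\mathcal Pr^2\le Cr^{q-2}(r^4+|\nabla r|^2)$. Hence $\mathcal P\log r\le Cr^{q-2}(r^2+|\nabla\log r|^2)$.

Given $k$, we have $|v-v_*|\le1/k$, for some constant $v_*$, on each cylinder of a fixed small size. Let $\chi$ be a cutoff function vanishing on its parabolic boundary. At a maximum point of $\log r+k(v-v_*)^2+\log\chi$ with $r\ge1$ we have $|\nabla\log r|\le2r+C_\chi/\chi$, and so
$$
0\le(C-ck)r^q+C_\chi\big(\chi^{-1}+r^{q-2}\chi^{-2}\big),
$$
with $c,C$ independent of $k$. For $k$ large this bounds $\chi r$, as required.
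\end{proof}

\subsection{The main estimate}

\begin{lemma}\label{lAB}
The function $Z:=v_t-PF$ satisfies $Z\ge-\alpha/t$ in $Q$.
\end{lemma}

\begin{proof}
Observe that $ap=\theta b$ and $D_pG=(1+\theta)b$. Let
$$
\cL\phi=\phi_t-P\big[\dv(a\nabla\phi)+m(1+\theta)\,b\cdot\nabla\phi\big],\qquad A=a^{1/2}D^2v\,a^{1/2}.
$$
The matrix $A$ is symmetric, its trace is $H$, and $A_{\nu\nu}:=A\nu\cdot\nu=F''v_{\nu\nu}$. (Where $p=0$ any unit vector may be used as $\nu$, since it will only appear with vanishing coefficients.) Differentiating \eqref{veq} gives $\cL v_t=\gamma v_t^2$ and $\cL p=\gamma v_tp$. Also $\dv(ap)=\theta H-\kappa A_{\nu\nu}$. By the chain rule,
\begin{align*}
\cL F&=\gamma v_tG-P|A|^2,\\
\cL v&=P\big[(1-\theta)H+\kappa A_{\nu\nu}-m\theta G\big],\\
\cL P&=\gamma P^2\big[(1-\theta)H+\kappa A_{\nu\nu}-(1+2\gamma)\theta G\big].
\end{align*}
Finally $a\nabla P\cdot\nabla F=\gamma PGA_{\nu\nu}$. Setting $B=G-\frac12\kappa F$, we obtain
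$$
\cL Z=\gamma v_t(v_t-PG)+P^2|A|^2+\gamma P^2\big[2BA_{\nu\nu}-(1-\theta)FH+(1+2\gamma)\theta FG\big].
$$
Let $y=Z/P$. Then $v_t=P(y+F)$ and $H=y-L-\gamma G$. Substituting and completing the square,
$$
P^{-2}\cL Z=|A+\gamma B\,\nu\otimes\nu|^2+\gamma y^2-\gamma y(L-\theta F)+\gamma\theta F^2+\gamma^2\big[(1+\theta)FG-B^2\big].
$$
We have $0\le B\le G$, and \eqref{key} gives $(1+\theta)F=G-(L-\theta F)\ge B$. So the last bracket is nonnegative. The trace of $A+\gamma B\,\nu\otimes\nu$ equals $y-L-\frac12\gamma\kappa F\le y$. Using \eqref{key} once more, we conclude that
$$
\cL Z\ge\Big(\frac1N+\gamma\Big)Z^2=\frac{Z^2}\alpha\qquad\text{where }Z\le0 .
$$
Since $Z$ and the coefficients of $\cL$ are bounded on bounded time intervals, the maximum principle gives $Z\ge-\alpha/(t+\delta)$ for all small $\delta>0$.
\end{proof}

The function $\dv(Pb)=v_t-PG=Z-PL$ is the derivative of $v$ along the velocity field $-Pb$. Thus Lemma \ref{lAB} can also be written as
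\begin{equation}\label{mat}
v_t-Pb\cdot\nabla v=\dv(Pb)\ge-\frac\alpha t-PL .
\end{equation}

\subsection{Passage to the limit}
Multiply \eqref{approx} by $e^{-|x|}\log u_n$. We have $F'\le1+\eps_nF$, $F\le G$, and $\eps_n\|\log u_n\|_\infty\to0$. It follows that $\int_0^t\int u_n^mG\,e^{-|x|}\le C(t)$ for large $n$. Hence
\begin{equation}\label{En}
E_n:=\eps_nu_n^mF\to0\qquad\text{in }L^1\big(\R^N\times(0,t);e^{-|x|}dx\,dt\big)\ \text{ for every }t>0.
\end{equation}
By \eqref{err}, the flux in \eqref{approx} is $z_n+z_n'$, where $z_n=u_n^mw_n$, $w_n=p/W$, $|z_n'|\le E_n$ and $z_n'\cdot p\ge0$.

\begin{lemma}\label{conv}
If $u$ is an entropy solution, then $u_n\to u$ in $L^1_{\rm loc}(Q)$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the weak* limit of $|u_n-u|$ along a subsequence. We show that $\Theta=0$.

\medskip
{\bf Step 1.} For $\phi\in C_c^\infty(\R^N)$, multiply \eqref{approx} by $(u_n-\phi)e^{-|x|}$. By \eqref{En},
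$$
\limsup_{n\to\infty}\ \sup_{t'\le t}\int(u_n(t')-\phi)^2e^{-|x|}\le\int(u_0-\phi)^2e^{-|x|}+C_\phi t .
$$
Choosing $\phi$ close to $u_0$, we see that $\Theta(t)\to0$ in $L^1_{\rm loc}$, in the essential sense, as $t\to0$.

\medskip
{\bf Step 2.} We double the variables. The function $u$ is evaluated at $(x,t)$, and a tilde marks the quantities $u_n,z_n,w_n,\nabla\log u_n$ evaluated at $(y,t')$. In this proof $p=\nabla u/u$. Let $\phi=\xi(x,t)\eta_\delta(x-y,t-t')$, where $0\le\xi\in C_c^\infty(Q)$ and $\eta_\delta$ is a mollifier of width $\delta$. Let $j$ be smooth, with $j=-1$ on $(-\infty,-\eps]$, $j=1$ on $[0,\infty)$ and $0\le j'\le4/\eps$. Put $S=j(\log(u/\tilde u))$.

Test \eqref{ent} with $\phi$, for $T(k)=j(\log(k/\tilde u))$. Multiply \eqref{approx} by $-S\phi$. The two resulting entropies are $\int_{\tilde u}^uj(\log(k/\tilde u))\,dk$ and $\int_{\tilde u}^uj(\log(u/k))\,dk$, and both equal $|u-\tilde u|+O(\eps)$. Integrate in all variables, add, and use
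$$
\int\tilde z\cdot D_x(S\phi)=0=\int z\cdot\nabla_y(S\phi).
$$
We obtain
\begin{equation}\label{doub}
-\int|u-\tilde u|\,\xi_t\eta_\delta+\int\phi\,d\mathcal D\le\int(|z|+|\tilde z|)|\nabla\xi|\eta_\delta+C_{\delta}\,\eps+o(1)\qquad(n\to\infty),
\end{equation}
where $\mathcal D=h_T-\tilde z\cdot D_xS+j'(\tilde z-z)\cdot\tilde p$.

\medskip
{\bf Step 3.} The absolutely continuous part of $\mathcal D$ is
$$
j'u^m\big[g_\sigma(p)-\tilde w\cdot p+\tilde w\cdot\tilde p-w\cdot\tilde p\big]+j'(\tilde u^m-u^m)\,\tilde w\cdot(\tilde p-p).
$$
If $\sigma>0$ the bracket equals $(w-\tilde w)\cdot(p-\tilde p)\ge0$. If $\sigma=0$ it is at least $-\sigma_n$. Since $T'$ is supported in $[e^{-\eps}\tilde u,\tilde u]$ and $\tilde w\cdot\tilde p\ge0$, the second term is at least $-m\eps\tilde u^m|\nabla_xS|$. For the same reason $|D^s\Phi_T(u)|\ge e^{-m\eps}\tilde u^m|D_x^sS|$. Therefore
$$
\mathcal D\ge-C(\sigma_n-\sigma)/\eps-m\eps\,\tilde u^m|D_xS| .
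$$
By the coarea formula, the mass of the last term on $\supp\xi$ is at most
$$
C\int_{e^{-\eps}\tilde u}^{\tilde u}k^{m-1}|D\chi_{\{u>k\}}|(\supp\xi)\,dk .
$$
The integrand belongs to $L^1(0,\infty)$, because $Du^m$ is a Radon measure. So this quantity tends to $0$ with $\eps$, uniformly in $\tilde u$.

\medskip
{\bf Step 4.} In \eqref{doub} let $n\to\infty$, then $\eps\to0$, and then $\delta\to0$. We get
$$
-\int_Q\Theta\,\xi_t\le C\int_Q(u+\Theta)|\nabla\xi| .
$$
Use the weight $e^{-|x|/k}$, Step 1 and Gronwall's lemma. This gives $\int\Theta(t)e^{-|x|/k}\le M(e^{Ct/k}-1)$. Letting $k\to\infty$, we find $\Theta=0$.
\end{proof}

In particular $\mu(t)\le\|u_0\|_\infty$. Since time translates of $u$ are entropy solutions, $\mu$ is nonincreasing. We now introduce the variables
$$
s=\frac{t^\beta}\beta,\qquad V(x,s)=\big(t^\alpha u(x,t)\big)^\gamma,\qquad\text{so that}\quad V\,ds=u^\gamma dt,\quad sV=\frac{tu^\gamma}\beta .
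$$

\begin{lemma}[Harnack inequality]
Let $0<s<s'$, $x,y\in\R^N$, and $\ell=|y-x|$. Then
\begin{equation}\label{H}
V(x,s)-\frac{\gamma\sigma\ell^2}{s'-s}>\frac\ell{s'-s}\quad\Longrightarrow\quad V(y,s')\ge V(x,s)-\frac{\gamma\sigma\ell^2}{s'-s}.
\end{equation}
In particular $V$ is nondecreasing in $s$.
\end{lemma}

\begin{proof}[Proof of the lemma and of Theorem \ref{tAB}]
Since $F\ge W-\sigma_n$, Lemma \ref{lAB} gives
$$
\partial_tu_n+\frac\alpha tu_n+\sigma_nu_n^m\ge\Big|\Big(\sigma_nu_n^m,\frac1m\nabla u_n^m\Big)\Big| .
$$
Then \eqref{AB} follows from Lemma \ref{conv} and the lower semicontinuity of the total variation.

For the function $V_n$ associated with $u_n$, the same inequality reads $\partial_s\log V_n\ge\gamma V_n(W-\sigma_n)$. Move from $(x,s)$ to $(y,s')$ along a segment, with speed $k=\ell/(s'-s)$. As long as $V_n\ge k$, the Cauchy--Schwarz inequality gives
$$
V_nW\ge kr+\sigma_n\sqrt{V_n^2-k^2}\ge kr+\sigma_n\Big(V_n-\frac{k^2}{V_n}\Big).
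$$
Hence $\frac d{ds}V_n\ge-\gamma\sigma_nk^2$ along the segment. This proves \eqref{H} for $V_n$, with $\sigma_n$ in place of $\sigma$, and so for $V$ at almost every pair of points.

Let $V_*\le V^*$ be the essential lower and upper limits of $V$. The hypothesis in \eqref{H} is a strict inequality, so \eqref{H} holds everywhere with $V^*(x,s)$ and $V_*(y,s')$. In particular $V^*(x,s)\le V_*(x,s')$ for $s<s'$. For each $x$, therefore, $V_*=V^*$ except for countably many $s$, and $V=V_*$ a.e.\ in $Q$. By monotonicity in $s$ and continuity in $L^1$, $V=V_*$ a.e.\ at each fixed time.
\end{proof}

\begin{remark}\label{exist}
For $\sigma=0$ these estimates also give existence. Indeed $u_n^m$ is bounded in $BV_{\rm loc}(Q)$, and \eqref{ent} passes to the limit by lower semicontinuity. Continuity in $L^1$ follows from conservation of mass, together with the monotonicity of $t^\alpha u$ for $t>0$ and with Step 1 for $t=0$.
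\end{remark}

\section{Proof of Theorem \ref{tfront}}\label{s5}

\subsection{The front is a shock}
The idea is that, by \eqref{mat}, the density carried by a particle cannot decay quickly, while the speed of the particle is bounded by a power of that density. A particle of low density therefore cannot have travelled far.

\begin{lemma}\label{lgap}
Let $0\le t_1<t$, with corresponding values $s_1<s$, and let $d_1(x)=\dist(x,\supp u(t_1))$. If $u(x,t)>0$, then $(s-s_1)V(x,s)\ge\Lambda(d_1(x))$.
\end{lemma}

\begin{proof}
Let $\phi_n=\Lambda(d_1)-(s-s_1)V_n$ and $\mathsf D=\partial_t-Pb\cdot\nabla$. By \eqref{mat}, $\mathsf DV_n\ge-\gamma PLV_n$, and $V_n\,\mathsf Ds=P$. Hence, where $\phi_n>0$,
$$
\mathsf D\phi_n\le P\big(\Lambda'F'-1+\gamma L\Lambda\big).
$$
Since $\Lambda'+\gamma\sigma\Lambda=1$ and $0\le\Lambda'\le1$, \eqref{err} gives
$$
\partial_t(u_n\phi_n^+)-\dv(\phi_n^+u_n^mb)=u_n\mathsf D\phi_n^+\le\gamma(\sigma_n-\sigma)\Lambda u_n^m+(1+\gamma\Lambda)E_n .
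$$
Let $\phi=\Lambda(d_1)-(s-s_1)V$. By \eqref{En} and Lemma \ref{conv},
$$
-\int u\phi^+\xi_t\le C\int u\phi^+|\nabla\xi|\qquad\text{for all }0\le\xi\in C_c^\infty(\R^N\times(t_1,\infty)).
$$
As $t\downarrow t_1$ we have $\int u\phi^+e^{-|x|}\le\int ud_1e^{-|x|}\to0$. By Gronwall's lemma, $u\phi^+=0$ a.e. Finally, if $u(x,t)>0$ then $u>0$ near $(x,t)$, and we take the essential lower limit.
\end{proof}

\begin{proof}[Proof of (i) and (ii)]
Apply \eqref{H} from any point where $V>0$, with $s'$ large: this shows that $\tau$ is finite. The set $\{u>0\}$ is open and $V$ is nondecreasing in $s$, so $\{u>0\}=\{t>\tau(x)\}$. Lemma \ref{lgap} with $t_1=0$ is \eqref{gap}.

Let $d(x)>0$. By \eqref{speed}, $\tau(x)\ge d(x)\|u_0\|_\infty^{-\gamma}>0$. For $t>\tau(x)$ we have $V(x,s)\ge\Lambda(d(x))/s$. Then \eqref{H} gives $V(y,s')>0$ as soon as $s'-s>s\ell(1+\gamma\sigma\ell)/\Lambda(d(x))$. Letting $t\downarrow\tau(x)$,
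$$
\tau(y)^\beta\le\tau(x)^\beta\left(1+\frac{|y-x|(1+\gamma\sigma|y-x|)}{\Lambda(d(x))}\right).
$$
Exchanging $x$ and $y$ completes the proof of (ii).
\end{proof}

\subsection{The waiting time}

\begin{proof}[Proof of (iii)]
Fix $x$ and $\delta>0$, and let
$$
\varrho(y)=|y-x|+\delta,\qquad f(s)=\sup_y\frac{V(y,s)}{\varrho(y)},\qquad I(s)=\int_0^sf .
$$
The function $f$ is positive, nondecreasing and locally bounded. Apply \eqref{speed} to increasing functions of $\varrho e^{-I}$ and to decreasing functions of $\varrho e^{I}$. We get, for all $r>0$,
\begin{equation}\label{mass}
\int_{\{\varrho<re^{-I(s)}\}}u_0\le\int_{\{\varrho<r\}}u(t)\le\int_{\{\varrho<re^{I(s)}\}}u_0 .
\end{equation}

\medskip
{\bf Step 1.} Suppose $\tau(x)>0$, and let $s_0$ correspond to $\tau(x)$. Since $V(x,s_0)=0$, \eqref{H} forces
$$
V(y,s)\le\frac{|y-x|(1+\gamma\sigma|y-x|)}{s_0-s}\qquad\text{for }s<s_0.
$$
As $V$ is bounded for $s\le s_0$, this yields $V(y,s)\le C_0|y-x|/s_0$ for $s\le s_0/2$, with $C_0=2$ if $\sigma=0$. So $I(s_0/2)\le C_0/2$, and $u^\gamma\le C|y-x|/\tau(x)$ at the time corresponding to $s_0/2$. The first inequality in \eqref{mass}, with $\delta\to0$, gives $K(x)\le C\tau(x)^{-1/\gamma}$.

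\medskip
{\bf Step 2.} Suppose $K=K(x)<\infty$. Define $s^*$ by $I(s^*)=1$, and let $t^*$ be the corresponding time. We claim that
\begin{equation}\label{claim}
\gamma\sigma\|u_0\|_\infty^\gamma t^*\le\beta\quad\Longrightarrow\quad K^\gamma t^*\ge c(N,m).
\end{equation}
Take $s<s^*$ and $y$ with $V:=V(y,s)>0$, and put $\ell=(s^*-s)V/4$. Since $(s^*-s)f(s)\le1$, we have $\ell\le\varrho(y)$. The hypothesis in \eqref{claim} gives $\gamma\sigma\ell\le1/4$. By \eqref{H}, $V(\cdot,s^*)\ge V/2$ on $B_\ell(y)\subset\{\varrho<2\varrho(y)\}$. The second inequality in \eqref{mass} then gives
$$
\ell^N\Big(\frac{s^*V}{t^*}\Big)^{1/\gamma}\le CK\varrho(y)^{N+1/\gamma}.
$$
Recalling that $N+1/\gamma=1/(\gamma\beta)$, we deduce
$$
f(s)\le C\Big(\frac{K^\gamma t^*}{s^*}\Big)^\beta(s^*-s)^{\beta-1}.
$$
Integration over $(0,s^*)$ proves \eqref{claim}.

Thus $t^*\ge\bar t$, for some $\bar t>0$ independent of $\delta$, and $\bar t=cK^{-\gamma}$ if $\sigma=0$. Since $\int_0^{s^*}V(x,s)\,ds\le\delta$, letting $\delta\to0$ shows that $\tau(x)\ge\bar t$.
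\end{proof}

\section{The large time behaviour}\label{s6}

\subsection{The transparent media equation}
In this subsection $\sigma=0$.

\begin{proof}[Proof of Theorem \ref{tflat} (i)]
Let $T\in\mathcal T$ vanish near $0$, and let $\Psi(l)=\int_0^lk^\gamma T'(k)\,dk$. Multiply \eqref{mat} by $T(u_n)\xi$, with $0\le\xi\in C_c^\infty(Q)$. By \eqref{err},
$$
Pb\cdot\nabla T(u_n)\ge|\nabla\Psi(u_n)|-C\sigma_n,\qquad T(u_n)PL\le C(\sigma_n+E_n),\qquad T(u_n)P|b|\le C(u_n+E_n).
$$
Let $n\to\infty$, and then remove the cutoff in space. We obtain
$$
\int_{\R^N}|D\Psi(u(t))|\le\frac\alpha t\int_{\R^N}T(u(t))
$$
for a.e.\ $t$, and hence for all $t$ by continuity in $L^1$ and lower semicontinuity. Letting $T\uparrow\chi_{(k,\infty)}$,
$$
k^\gamma\Per(\{u(t)>k\})\le\frac\alpha t\,|\{u(t)>k\}|\qquad\text{for all }k>0.
$$
If $k<\mu(t)$, the isoperimetric inequality gives $|\{u(t)>k\}|\ge\omega_N(tk^\gamma/\beta)^N$. Let $k\uparrow\mu(t)$ to get the first inequality in \eqref{top}. It implies $\omega_N\mu(t\mu^\gamma/\beta)^N\le M$, which is the second.

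Since $u^\gamma\le R'$, \eqref{speed} shows that the mass of $u(t)$ outside $B_{R(t)+r}$ is at most that of $u_0$ outside $B_r$. The functions $u(t)$ and $\cU(t)$ have the same mass, and $u\le\bar\mu$. Therefore
$$
\frac12\|u(t)-\cU(t)\|_1=\int_{\{|x|>R(t)\}}u(t)\le\int_{\{|x|>r\}}u_0+M\left(\Big(1+\frac r{R(t)}\Big)^N-1\right).
$$
Let $t\to\infty$ and then $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tflat} (ii)]
Let $\supp u_0\subset B_{R_0}$. We write $R=R(t)$, $\Omega_t=\{u(t)>0\}$ and $\Pi_t=\{u(t)=\mu(t)\}$.

\medskip
{\bf Step 1.} Compare $u_n$ with its reflection across a hyperplane that misses $\overline B_{R_0}$. For large $n$ the initial data are ordered on each side, so the solutions are ordered too. Applying this to the hyperplane bisecting the segment $[x,y]$, we find in the limit that
$$
u(y,t)\ge u(x,t)\qquad\text{if }|x|^2-|y|^2>2R_0|x-y| .
$$
The condition holds if $|x|>|y|+2R_0$. It also holds if $x=r\vt$ and $y=r'\vt'$ with $2R_0\le r'<r-2R_0|\vt-\vt'|$, because $|x-y|\le r-r'+r'|\vt-\vt'|$. Consequently, a bounded superlevel set of $u(t)$ not contained in $\overline B_{4R_0}$ is star-shaped. Its radial function is $2R_0$-Lipschitz on $S^{N-1}$, and has oscillation at most $2R_0$.

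\medskip
{\bf Step 2.} By \eqref{speed} and \eqref{top}, $\Omega_t\subset B_{R+R_0}$ and $|\Omega_t|\ge M/\bar\mu=\omega_NR^N$. So, for large $t$, Step 1 applies to $\Omega_t$, and its radial function satisfies $R-2R_0\le\rho(\vt,t)\le R+R_0$. Let $k(\vt,t)=\sup_{x\in\Omega_t}x\cdot\vt$. Since $\vt\cdot\vt'=1-\frac12|\vt-\vt'|^2$, the Lipschitz bound gives
$$
\rho\le k\le\rho+\frac{2R_0^2}{R-2R_0}.
$$
By \eqref{speed}, $k(\vt,t)-R(t)$ is nonincreasing in $t$. Hence $k-R$ and $\rho-R$ converge to the same function $\varphi$. This function is Lipschitz and the convergence is uniform, as the functions $\rho-R$ are equi-Lipschitz.

\medskip
{\bf Step 3.} Apply Lemma \ref{lgap} with $s_1=s/2$, so that $R(t_1)=R/2$. Since $sV=R(u/\bar\mu)^\gamma$, we get, for $r<\rho(\vt,t)$,
$$
\frac R2\Big(\frac{u(r\vt,t)}{\bar\mu(t)}\Big)^\gamma\ge\dist(r\vt,\Omega_{t_1})\ge r-k(\vt,t_1).
$$
As $r\uparrow\rho(\vt,t)$ the right side tends to $R/2+o(1)$, uniformly in $\vt$, by Step 2. By Step 1, these limiting values of $u$ bound $u$ from below in all of $\Omega_t$. This proves \eqref{height}.

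\medskip
{\bf Step 4.} Conservation of mass, \eqref{height} and \eqref{top} give
$$
\omega_NR^N-o(R^{N-1})\le|\Pi_t|\le|\Omega_t|\le\omega_NR^N+o(R^{N-1}).
$$
By Step 2, $|\Omega_t|=\omega_NR^N+R^{N-1}\int_{S^{N-1}}\varphi+o(R^{N-1})$, so $\varphi$ has zero mean. Step 1 applies to $\Pi_t$ as well; let $\rho_0\le\rho$ be its radial function. Then
$$
\int_{S^{N-1}}\rho^{N-1}(\rho-\rho_0)\le N|\Omega_t\setminus\Pi_t|=o(R^{N-1}).
$$
Thus $\rho-\rho_0\to0$ in $L^1(S^{N-1})$, and uniformly by the Lipschitz bounds. This is the required description of $u$. The last assertion is proved in Example \ref{ex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tflat} (iii)]
The solution is radial, since each $u_n$ is. By the previous proof, for large $t$ it is radially nonincreasing, and $\Pi_t\subset\Omega_t$ are balls of radii $\rho_0(t)\le\rho(t)$. Let $l(t)$ be the limit of $u(x,t)$ as $|x|\uparrow\rho(t)$. The functions $\rho$ and $\mu$ are locally Lipschitz: $\rho$ and $t^\alpha\mu$ are nondecreasing, $\mu$ is nonincreasing, and the support has finite speed. We claim that, for a.e.\ large $t$,
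\begin{equation}\label{odes}
\rho'\le l^\gamma,\qquad\mu'\le-\frac{N\mu^m}{\rho_0}.
\end{equation}
Fix $t$ and $\eps>0$, and consider times $t'>t$ close to $t$. By radial monotonicity and continuity in $L^1$, $u(t')\le l(t)+\eps$ outside $B_{\rho(t)}$. So the first inequality follows from \eqref{speed}.

In the same way, if $k<\mu(t)$ is close to $\mu(t)$, then $(u(t')-k)^+$ is supported in the ball of radius $\rho_0(t)+\eps$. A function $\phi\ge0$ supported there satisfies $N\int\phi\le(\rho_0(t)+\eps)\int|D\phi|$. Use \eqref{ent} with $T(u)=((u-k)^+)^{j-1}$, $j\ge2$, and put $c_k=Nk^m/(\rho_0(t)+\eps)$. We get
$$
\frac1j\frac d{dt'}\int((u-k)^+)^j\le-c_k\int((u-k)^+)^{j-1}\le-\frac{c_k}{\mu(t)-k}\int((u-k)^+)^j .
$$
Integrating and letting $j\to\infty$ gives $\mu'(t)\le-c_k$. Then $k\uparrow\mu(t)$ and $\eps\to0$ prove \eqref{odes}.

Now let $Y=\log(\omega_N\mu\rho^N/M)\ge0$. By (ii), $Y\to0$ and $\mu^\gamma/\rho\ge c/t$. On the one hand, \eqref{odes} gives
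$$
Y'\le-\frac{N\mu^\gamma}\rho\left[\Big(\frac\rho{\rho_0}-1\Big)+\Big(1-\frac{l^\gamma}{\mu^\gamma}\Big)\right].
$$
On the other hand, $u=\mu$ in $\Pi_t$ and $u\ge l$ in $\Omega_t$, so that
$$
1-e^{-Y}\le\Big(1-\frac l\mu\Big)\Big(1-\frac{\rho_0^N}{\rho^N}\Big).
$$
Hence $Y'\le-c\sqrt Y/t$, and $Y$ vanishes after a finite time. From then on $u=\mu\chi_{B_\rho}$, and $Y'=0$ forces equality in \eqref{odes}. So $\rho'=(M/(\omega_N\rho^N))^\gamma$, that is, $\rho(t)=R(t+t_0)$. Finally $t_0\ge0$ by \eqref{top}.
\end{proof}

\subsection{The relativistic porous medium equation}

\begin{proof}[Proof of Theorem \ref{tbar}]
Put $\beta_2=1/(N\gamma+2)$. For $\lambda\ge1$ let
$$
u^\lambda(x,t)=\lambda^Nu(\lambda x,\lambda^{1/\beta_2}t),\qquad z^\lambda(x,t)=\lambda^{Nm+1}z(\lambda x,\lambda^{1/\beta_2}t).
$$
Then $u^\lambda_t=\dv z^\lambda$, and $u^\lambda(x,t/\lambda)$ is an entropy solution with $\lambda\sigma$ in place of $\sigma$. By scaling, the function $V^\lambda$ associated with $u^\lambda$ satisfies \eqref{H} with the same $\sigma$, and with the threshold $\ell/(s'-s)$ divided by $\lambda$. Since $\mathcal B$ is invariant under this scaling, we have to show that $u^\lambda(1)\to\mathcal B(1)$ in $L^1\cap L^\infty$.

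\medskip
{\bf Step 1.} If $sV^\lambda(x,s)>2\gamma\sigma+2$, then $V^\lambda(\cdot,2s)\ge V^\lambda(x,s)/2$ on $B_1(x)$. As the mass is $M$, this bounds $u^\lambda(1)$ uniformly in $\lambda$. Therefore $\mu(t)\le Ct^{-N\beta_2}$ for all $t>0$, and the same bound holds for every $u^\lambda$.

Take $T(k)=\max\{k,\delta\}^\gamma$ in \eqref{ent} and let $\delta\to0$. Since $\sigma|z|^2/u\le u^{m+\gamma}g_\sigma(\nabla u/u)$, we obtain
\begin{equation}\label{flux}
\int_t^\infty\!\!\int_{\R^N}\frac{|z|^2}u\le C\int_{\R^N}u(t)^m\le Ct^{-N\gamma\beta_2}.
\end{equation}
By scaling, $z^\lambda$ and $u^\lambda$ obey the same bound. The Cauchy--Schwarz inequality on dyadic time intervals gives $\int_0^t\int|z^\lambda|\le Ct^{\beta_2}$. Consequently, for all $r>0$,
\begin{equation}\label{tight}
\int_{\{|x|>2r\}}u^\lambda(t)\le\int_{\{|x|>\lambda r\}}u_0+\frac{Ct^{\beta_2}}r .
\end{equation}

\medskip
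{\bf Step 2.} From $\sqrt{\sigma^2+|p|^2}-\sigma\le|p|$ we see that $|\sigma z-\frac1mDu^m|\le h$, with $h$ as in \eqref{log}. Applied to the rescaled solutions, this and \eqref{log} give
$$
\lambda\Big|\sigma z^\lambda-\frac1mD(u^\lambda)^m\Big|\le-\partial_t(u^\lambda\log u^\lambda-u^\lambda)+\dv(z^\lambda\log u^\lambda).
$$
By Step 1 and \eqref{flux}, $z^\lambda\log u^\lambda$ is bounded in $L^1_{\rm loc}(Q)$. Hence $\sigma z^\lambda-\frac1mD(u^\lambda)^m\to0$ locally in total variation. Since $t^\alpha u^\lambda$ is nondecreasing in $t$, it follows that $(u^\lambda)^m$ is bounded in $BV_{\rm loc}(Q)$.

By \eqref{tight}, a subsequence of $u^\lambda$ converges in $L^1(\R^N\times(t_1,t_2))$ for all $0<t_1<t_2$. The limit solves $u_t=\frac1{\sigma m}\Delta u^m$ and has initial trace $M\delta_0$. By Theorem \ref{Pierre} it is $\mathcal B$, and the whole family converges.

\medskip
{\bf Step 3.} Let $s$ correspond to $t=1$, and fix a small $\delta>0$. By \eqref{H}, for $|y-x|<\delta$ and $\delta<\eps<2\delta$,
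$$
V^\lambda(y,s-\eps)-\gamma\sigma\delta-\frac1\lambda\le V^\lambda(x,s)\le V^\lambda(y,s+\eps)+\gamma\sigma\delta+\frac1\lambda .
$$
Average in $(y,\eps)$ and use Step 2; the averages converge uniformly in $x$. As $\mathcal B$ is uniformly continuous near $t=1$, letting $\lambda\to\infty$ and then $\delta\to0$ shows that $u^\lambda(1)\to\mathcal B(1)$ uniformly. The masses are equal, so the convergence also holds in $L^1$.
\end{proof}

\section{Some explicit examples and remarks}\label{s7}

In this section $\sigma=0$. The following solutions are of a familiar type; compare \cite{ACMM,GMP3} and the torsion example in \cite{BOPS}.

\begin{example}\label{ex}
Let $\varphi$ be a smooth function on $S^{N-1}$ with zero mean. For $r\ge r_0$, with $r_0$ large, $r+\varphi$ is the support function of a smooth convex body $C_r$. Its principal curvatures are $1/r+O(r^{-2})$, while $\Per(C_r)/|C_r|=N/r+O(r^{-2})$. By \cite[Theorem 9]{ACC}, a bounded convex $C^{1,1}$ set is calibrable if the sum of its principal curvatures does not exceed the ratio of perimeter to volume. So, for $r_0$ large, there are fields $w_r$, which may be chosen measurably in $r$, with
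$$
|w_r|\le1,\qquad\dv(w_r\chi_{C_r})=-\frac{\Per(C_r)}{|C_r|}\chi_{C_r}+|D\chi_{C_r}| .
$$
Let $\mu=M/|C_r|$, where $r'=\mu^\gamma$ and $r(0)=r_0$. Put $u=\mu\chi_{C_r}$ and $z=\mu^mw_r\chi_{C_r}$. The boundary of $C_r$ moves with normal speed $r'$, so \eqref{eq} holds. Moreover, for $T\in\mathcal T$,
$$
\partial_tJ_T(u)-\dv(T(u)z)=-\mu^\gamma\Big(\int_0^\mu kT'(k)\,dk\Big)|D\chi_{C_r}|\le-\Phi_T(\mu)|D\chi_{C_r}|=-h_T .
$$
Thus $u$ is the entropy solution with datum $u(0)$. The support function of $\Omega_t$ is $r(t)+\varphi$. Its difference with $R(t)$ converges to a function with zero mean, so $r-R\to0$. The limit shape in Theorem \ref{tflat} is therefore $\varphi$.
\end{example}

\begin{remark}
For $\varphi=0$ any $r_0>0$ is allowed, with $w_r=-x/r$, and the solutions are $\cU(\cdot,t+t_0)$. The function $\cU$ gives equality in \eqref{AB} inside its support, in \eqref{gap} at its front (with $d(x)=|x|$), in the bound for $\nabla\log\tau$, and in \eqref{top}. Letting $t_0\to0$, we see that none of these constants can be improved.
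\end{remark}

\begin{remark}
For data that are not radial, we do not know whether the layer in Theorem \ref{tflat} (ii) always disappears in finite time, as it does in (iii).
\end{remark}

\end{document}
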